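# Only Old Forcing Escapes Superdestruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** After small forcing, a ${<}\kappa$-distributive forcing leaves $\kappa$ strongly compact if and only if it is locally equivalent to a ground model forcing that does so. The same holds for supercompactness and, when the forcing has size $\kappa$, for weak compactness. The amount of closure needed for superdestruction is also determined exactly. At accessible cardinals, superdestruction applies to narrow systems but not to trees. Consequently the super tree property at $\omega_2$ does not imply the narrow system property, which answers a question of Lambie-Hanson.

---

Which forcing notions preserve a large cardinal $\kappa$ after small forcing? Hamkins [H98], answering a question of Apter, proved that small forcing makes $\kappa$ superdestructible: no further ${<}\kappa$-closed forcing can add a subset to $\kappa$ and leave it weakly compact. Some forcing does escape. If $\kappa$ is Laver indestructible [L] in $V$, then the old poset $\mathrm{Add}(\kappa,1)^V$ still preserves supercompactness after small forcing, because one could have forced with it first. I will prove that distributive forcing has no other way to escape.

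The theorem needs some notation. Throughout, $\kappa$ is regular and $\lambda\ge\kappa$. A forcing $\mathbb P$ of size $\beta$ is *small* if $\beta^+<\kappa$; for inaccessible $\kappa$ this just says $\beta<\kappa$. Fix a small $\mathbb P$ and a $V$-generic $g\subseteq\mathbb P$ with $g\notin V$. Let $\delta$ be the least length of a sequence of ordinals in $V[g]\setminus V$, so that $\omega\le\delta\le\beta$. The cardinal $\beta^+$ is always computed in $V$. Let $W=V[g][G]$ be a further extension by some $\mathbb Q\in V[g]$.

The forcing $\mathbb Q$ is *${<}\kappa$-distributive* if it adds no sequence of ordinals of length less than $\kappa$. It *changes no cofinality across $\kappa$* if every ordinal of cofinality less than $\kappa$ in $W$ already has cofinality less than $\kappa$ in $V[g]$. It is *${\le}\delta$-strategically closed* if player II has a strategy for surviving the following game. In round $\alpha\le\delta$ she plays a condition $q_\alpha$ below all earlier moves, starting with $q_0=1$, and if $\alpha<\delta$ then player I answers with some $r_\alpha\le q_\alpha$. Finally, $\kappa$ is *$\lambda$-strongly compact* if $P_\kappa\lambda$ carries a $\kappa$-complete fine ultrafilter.

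**Main Theorem.** *Suppose that $\mathbb Q$ adds no bounded subset to $\kappa$.*

1. *Suppose that $\mathbb Q$ changes no cofinality across $\kappa$. Then $\kappa$ is strongly compact in $V[g][G]$ if and only if*
$$V[g][G]=V[K][g]$$
*for some ${<}\kappa$-distributive forcing extension $V[K]$ of $V$ in which $\kappa$ is strongly compact. The same holds for supercompactness. If $\mathbb Q$ is ${<}\kappa$-distributive and has size at most $\lambda$, it holds also for $\lambda$-strong compactness, for $\lambda$-supercompactness and, when $\lambda=\kappa$, for weak compactness.*

2. *If $\mathbb Q$ is ${\le}\delta$-strategically closed and adds a subset to $\lambda$, then $\kappa$ is not $\lambda$-strongly compact in $V[g][G]$, and if $\lambda=\kappa$ it is not weakly compact there. The hypothesis cannot be weakened to ${<}\delta$-closure.*

The equation in part 1 says that, below suitable conditions, $\mathbb Q$ is equivalent over $V[g]$ to a poset from $V$. So small forcing creates no new way of preserving these cardinals.

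The earlier superdestruction theorems all assume closure. In [H98], $\lambda$-supercompactness is destroyed for $\lambda<\aleph_{\kappa+\delta}$ by ${\le}\bar\delta$-closed forcing that adds a subset to $\lambda$ and no bounded subset to $\kappa$, where $\mathbb P$ adds a subset to $\bar\delta$. Hamkins and Shelah [HS] removed the bound on $\lambda$ for ${<}\kappa$-closed forcing, and destroyed strong compactness as well. The strongest version I know of is [H03, Theorem 38]: forcing that is both ${\le}\beta$-strategically closed and ${<}\kappa$-distributive, and adds a subset to $\lambda$, destroys $\lambda$-strong compactness. Part 1 replaces closure by an exact criterion. Part 2 covers every $\lambda$, drops distributivity, and lowers $\beta$ and $\bar\delta$ to the optimal $\delta$.

The closest relative of part 1 is due to Goldberg [G, Theorem 4.5]. He shows that if $\kappa$ is strongly compact, then an inner model with the $\kappa$-cover property has a least extension with the $\kappa$-approximation property. The model $V[K]$ is built in the same spirit, by adjoining a set whose small pieces are old. The point here is that $V[K]$ and $g$ recover the whole extension, and that this works level by level, down to weak compactness.

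One might hope that small forcing makes even the tree property superdestructible, at every regular cardinal. I will show at the end that this is false, although it is true of the narrow system property. This separates the two principles, answering questions in [LH] and [A].

I use three standard facts (see [J]). First, if $\theta>\beta$ is regular, then every set of ordinals of size less than $\theta$ in $V[g]$ is covered by such a set in $V$. Second, by the Lévy–Solovay theorem [LS] and its usual variants, small forcing neither creates nor destroys any of the large cardinal properties in the Main Theorem. Third, if $H$ is a set of ordinals in a forcing extension of $V$, then $V[H]$ is itself a forcing extension of $V$, and is the union of the models $L[Y,H]$ for sets of ordinals $Y\in V$.

Call a set $X\subseteq V$ *approximated* if $X\cap a\in V$ whenever $a\in V$ has size less than $\kappa$ in $V$. The first lemma sharpens the Key Lemma of [H98] and the approximation lemmas of [H03] and [M]. As in those papers, a new sequence is coded into a descending chain of conditions. Here the sequence need not be binary, so each step must split $\beta$ ways.

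**Key Lemma.** *If $\mathbb Q$ is ${\le}\delta$-strategically closed in $V[g]$, then every approximated set in $W$ belongs to $V$.*

**Proof:** We may assume that the approximated set $X$ is a subset of some $\lambda$. Let $J$ be the collection, computed in $V$, of subsets of $\lambda$ of size at most $\beta^+$.

Suppose first that $X=\dot X_g\in V[g]\setminus V$. In $V$, for each $p\in\mathbb P$ that does not decide $\dot X$ completely, pick an ordinal $\xi_p$ whose membership $p$ leaves undecided. The set $a$ of these ordinals is in $J$, so some $p\in g$ decides $\dot X\cap a$. But $p$ does not decide $\dot X$, so $\xi_p\in a$, a contradiction.

Now suppose that $X\notin V[g]$. By the covering fact there is a function $h:\delta\to\beta$ in $V[g]\setminus V$. Restricting $\mathbb P$ and $\mathbb Q$ below conditions, we may assume that $\mathbb P$ forces the following:

- $\dot h:\delta\to\beta$ is not in $V$;
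- $\dot\sigma$ is a winning strategy for II in $\dot{\mathbb Q}$;
- $\dot{\mathbb Q}$ forces that $\dot X\notin V[\dot g]$ and that $\dot X\cap a\in V$ for all $a\in J$.

In an extension by $\mathbb P$, let $\mathrm{Val}(q,a)$ be the set of all $x$ such that some $r\le q$ forces $\dot X\cap a=\check x$. For $a\in J$ this is a subset of $V$. If $a\subseteq a'$ are in $J$, then intersection with $a$ maps $\mathrm{Val}(q,a')$ onto $\mathrm{Val}(q,a)$.

**Claim.** *In any extension by $\mathbb P$, for every $q\in\mathbb Q$ there is $a\in J$ with $|\mathrm{Val}(q,a)|\ge\beta^+$.*

**Proof:** Suppose that all these sets have size at most $\beta$. No condition decides $\dot X$. We can therefore build an increasing sequence $\langle a_i\mid i<\beta^+\rangle$ from $J$ such that each element of $\mathrm{Val}(q,a_i)$ has two distinct extensions in $\mathrm{Val}(q,a_{i+1})$. At a successor step, add one undecided ordinal for each value, and at every step cover the result by a member of $J$.

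Let $a\in J$ contain all the $a_i$, and fix $x\in\mathrm{Val}(q,a)$. For each $i$ there is $y_i\in\mathrm{Val}(q,a)$ that agrees with $x$ on $a_i$ but not on $a_{i+1}$. These are $\beta^+$ distinct values, a contradiction. $\square$

**Claim.** *For each $\mathbb P$-name $\dot q$ for a condition, there are $a\in J$ and a function $F:P(a)^V\to\beta$ in $V$ such that $\mathbb P$ forces that $F$ maps $\mathrm{Val}(\dot q,a)$ onto $\beta$.*

**Proof:** Work in $V$. Take a maximal antichain of conditions deciding a witness to the previous claim, and let $a$ be the union of these witnesses. Then $a\in J$, and $\mathbb P$ forces $|\mathrm{Val}(\dot q,a)|\ge\beta^+$.

Enumerate $\mathbb P\times\beta$ in order type $\beta$. For each pair $(p,\xi)$ in turn, choose a set $x_{p,\xi}\subseteq a$, different from all earlier choices, which some extension of $p$ forces into $\mathrm{Val}(\dot q,a)$. This is possible because at most $\beta$ sets have been used. Let $F(x_{p,\xi})=\xi$, and let $F$ be $0$ elsewhere. For each $\xi$, densely many conditions force that $F$ takes the value $\xi$ on $\mathrm{Val}(\dot q,a)$. $\square$

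By recursion in $V$, we now name a play of the game. Let $\dot q_\alpha$ name the move dictated by $\dot\sigma$. If $\alpha<\delta$, apply the second claim to $\dot q_\alpha$ to obtain $a_\alpha$ and $F_\alpha$, and let $\dot r_\alpha$ name an extension of $\dot q_\alpha$ forcing
$$F_\alpha(\dot X\cap a_\alpha)=\dot h(\alpha).$$
The sequence $\langle a_\alpha,F_\alpha\mid\alpha<\delta\rangle$ lies in $V$, and $a=\bigcup_\alpha a_\alpha$ is in $J$. In $V[g]$, extend the last move $q_\delta$ to decide $\dot X\cap a$, say as $x\in V$. Then $h(\alpha)=F_\alpha(x\cap a_\alpha)$ for all $\alpha<\delta$. So $h\in V$, a contradiction. $\blacksquare$

Compactness pulls in the opposite direction, by producing approximated sets. For $x\subseteq\mathbb P\times\lambda$, write
$$x_g=\{\xi\mid (p,\xi)\in x\text{ for some }p\in g\},\qquad x\restriction a=x\cap(\mathbb P\times a).$$
Thus $(x\restriction a)_g=x_g\cap a$. Let $I=(P_\kappa\lambda)^V$. The next lemma says that every subset of $\lambda$ has a $\mathbb P$-name whose small pieces are old, although the name itself may be new.

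**Name Lemma.** *Suppose that $V[g]$ and $W$ have the same $P_\kappa\lambda$. Suppose that in $W$ either $\kappa$ is $\lambda$-strongly compact, or $\lambda=\kappa$ and $\kappa$ is weakly compact. Then every $A\subseteq\lambda$ in $W$ equals $H_g$ for some approximated $H\subseteq\mathbb P\times\lambda$ in $W$.*

**Proof:** Work in $W$. The set $I$ is cofinal in $P_\kappa\lambda$. For $a\in I$ we have $A\cap a\in V[g]$, so we may choose $x^a\subseteq\mathbb P\times a$ in $V$ with $(x^a)_g=A\cap a$.

In the weakly compact case, form the tree whose level $\alpha<\kappa$ consists of all $x\subseteq\mathbb P\times\alpha$ in $V$ with $x_g=A\cap\alpha$, ordered by restriction. Its levels are nonempty and have size less than $\kappa$. Let $H$ be the union of a cofinal branch.

In the strongly compact case, fix a $\kappa$-complete fine ultrafilter on $P_\kappa\lambda$, and cover each $s\in P_\kappa\lambda$ by some $a(s)\in I$. Let $H$ consist of the pairs that belong to $x^{a(s)}$ for almost all $s$. Given $a\in I$, fineness and $\kappa$-completeness provide an $s\supseteq a$ with $H\restriction a=x^{a(s)}\restriction a$. Hence $H\restriction a\in V$ and $H_g\cap a=A\cap a$. $\blacksquare$

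For this to be useful without closure, we must know that $H$ does not secretly define $g$. The chain argument in the next proof is the one used in [HS].

**Condensation Lemma.** *If $\mathbb Q$ is ${<}\kappa$-distributive and $H\in W$ is approximated, then $V[H]$ and $V$ have the same sequences of ordinals of length less than $\kappa$.*

**Proof:** Regard $H$ as a set of ordinals. It suffices to show that every set of ordinals $s\in V[H]$ of size less than $\kappa$ is in $V$. We have $s\in L_\theta[Z]$ for some large regular $\theta$, where $Z\subseteq\theta$ interleaves $H$ with a set from $V$. The set $Z$ is approximated.

In $W$, build an increasing chain $\langle X_i\mid i<\beta^+\rangle$ of elementary substructures of $\langle L_\theta[Z],\in,Z\rangle$, each of size less than $\kappa$, together with sets $a_i\in V$ such that
$$s\cup\{s\}\subseteq X_0\qquad\text{and}\qquad X_i\cap\theta\subseteq a_i\subseteq X_{i+1}\cap\theta.$$
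Distributivity and covering make this possible. Let $X=\bigcup_iX_i$ and $a=X\cap\theta=\bigcup_ia_i$.

The set $a$ has size less than $\kappa$, so $a=\dot a_g$ for some $\mathbb P$-name $\dot a$. For each $i$, some condition in $g$ forces $\check a_i\subseteq\dot a$. Since $\beta^+$ is regular in $W$, a single $p\in g$ does so for cofinally many $i$. Therefore $a=\{\xi\mid p\Vdash\xi\in\dot a\}\in V$.

Let $\pi$ be the transitive collapse of $X$. By condensation its range is $L_{\bar\theta}[\bar Z]$, where $\bar Z=\pi[Z\cap a]$. Both $\pi\restriction a$ and $Z\cap a$ are in $V$, so $\bar Z\in V$, and hence $\pi(s)\in V$. Since $s\subseteq a$, the set $s$ is the preimage of $\pi(s)$ under $\pi\restriction a$. So $s\in V$. $\blacksquare$

The Main Theorem now follows in three steps.

**Superdestruction Theorem I.** *Suppose that $\mathbb Q$ is ${<}\kappa$-distributive and has size at most $\lambda$. Then $\kappa$ is $\lambda$-strongly compact in $W$ if and only if $W=V[K][g]$ for some ${<}\kappa$-distributive forcing extension $V[K]$ in which $\kappa$ is $\lambda$-strongly compact. The same holds for $\lambda$-supercompactness and, when $\lambda=\kappa$, for weak compactness.*

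**Proof:** A ${<}\kappa$-distributive extension $V[K]$ has no new subsets of $\mathbb P$, so $g$ is generic over it. The backward implication is therefore the Lévy–Solovay theorem.

For the forward implication, code $G$ over $V[g]$ by a set $A\subseteq\lambda$. The Name Lemma gives an approximated $H\in W$ with $H_g=A$. The intermediate model $V[H]$ is a forcing extension $V[K]$ of $V$, and by the Condensation Lemma it has no new sequences of length less than $\kappa$. Some condition in $K$ forces this, so we may take the forcing to be ${<}\kappa$-distributive.

The model $V[K][g]$ is contained in $W$ and contains $g$ and $A$, so it equals $W$. By Lévy–Solovay, $\kappa$ has the large cardinal property in $V[K]$. $\blacksquare$

Distributivity can often be deduced rather than assumed. The argument is Solovay's [S], in much the form used by Goldberg [G] for HOD. Write $E^\rho_\omega$ for the set of ordinals below $\rho$ of countable cofinality.

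**Covering Lemma.** *Suppose that $\mathbb Q$ adds no bounded subset to $\kappa$ and changes no cofinality across $\kappa$. Let $\rho\ge\kappa$ be regular in $V[g]$, and suppose that $\mathbb Q$ preserves the stationary subsets of $E^\rho_\omega$. If $\kappa$ is $\rho$-strongly compact in $W$, then $V[g]$ and $W$ have the same $P_\kappa\rho$.*

**Proof:** In $V[g]$, fix disjoint stationary sets $S_\xi\subseteq E^\rho_\omega$ for $\xi<\rho$. Let $a\in(P_\kappa\rho)^W$. In $W$, take $j:W\to N$ with critical point $\kappa$ such that $j[\rho]$ is covered by a set of size less than $j(\kappa)$ in $N$. Then $\eta^*=\sup j[\rho]$ has cofinality less than $j(\kappa)$ in $N$. Since $\mathrm{cof}^W(\rho)\ge\kappa$, it follows that $\eta^*<j(\rho)$.

Let $C\in N$ be club in $\eta^*$. The ordinals $\alpha<\rho$ such that $C$ is unbounded in $\sup j[\alpha]$ form a club in $\rho$. If $\alpha\in S_\xi$ lies in this club, then $j(\alpha)=\sup j[\alpha]\in C$. So every $j(S_\xi)$ meets $C$.

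Since $j(a)=j[a]$, elementarity gives a limit ordinal $\eta<\rho$, of cofinality less than $\kappa$ in $W$, such that for each $\xi\in a$ the set $S_\xi$ meets every club in $\eta$. By hypothesis, $V[g]$ contains a club $D\subseteq\eta$ of size less than $\kappa$. The set
$$b=\{\xi<\rho\mid S_\xi\cap D\ne\emptyset\}$$
lies in $V[g]$, has size less than $\kappa$ there, and covers $a$. Thus $a$ is coded over $V[g]$ by a bounded subset of $\kappa$, and so $a\in V[g]$. $\blacksquare$

**Superdestruction Theorem II.** *Suppose that $\mathbb Q$ adds no bounded subset to $\kappa$ and changes no cofinality across $\kappa$. Then $\kappa$ is strongly compact in $W$ if and only if $W=V[K][g]$ for some ${<}\kappa$-distributive forcing extension $V[K]$ in which $\kappa$ is strongly compact. The same holds for supercompactness.*

**Proof:** Suppose that $\kappa$ is strongly compact in $W$. The Covering Lemma applies to every regular $\rho>|\mathbb Q|+\kappa$, so $\mathbb Q$ is ${<}\kappa$-distributive below some condition in $G$. Theorem I, with $\lambda=|\mathbb Q|+\kappa$, gives $W=V[K][g]$. The rest is Lévy–Solovay. $\blacksquare$

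**Superdestruction Theorem III.** *Suppose that $\mathbb Q$ is ${\le}\delta$-strategically closed and adds a subset to $\lambda$, but no bounded subset to $\kappa$. Then $\kappa$ is not $\lambda$-strongly compact in $W$, and if $\lambda=\kappa$ it is not weakly compact there.*

**Proof:** Suppose otherwise. We may assume that $\lambda$ is the least ordinal having a subset $A\in W\setminus V[g]$.

**Claim.** *$V[g]$ and $W$ have the same $P_\kappa\lambda$.*

**Proof:** This is clear if $\lambda=\kappa$, so assume that $\kappa$ is $\lambda$-strongly compact in $W$.

Work in $V[g]$. Let $\nu\ge\kappa$ be regular, let $S\subseteq E^\nu_\omega$ be stationary, and let $q$ force that $\dot C$ is club in $\nu$. Take an elementary submodel $M$ of a large $H(\theta)$, containing the strategy and these objects, with $\eta=M\cap\nu\in S$. Fix ordinals $\eta_n$ cofinal in $\eta$. Play the first $\omega$ rounds inside $M$, with player I starting below $q$ and, in round $n$, forcing a particular ordinal above $\eta_n$ into $\dot C$. These ordinals lie below $\eta$, so $q_\omega$ forces $\eta\in\dot C$.

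Thus $\mathbb Q$ preserves the stationary subsets of $E^\nu_\omega$. There are $\nu$ disjoint such sets, so in $W$ every club in $\nu$ has size at least $\kappa$. Hence $\mathbb Q$ changes no cofinality across $\kappa$.

If $\mathrm{cof}^{V[g]}(\lambda)\ge\kappa$, then every element of $(P_\kappa\lambda)^W$ is bounded in $\lambda$, and so lies in $V[g]$ by minimality. Otherwise, let $\rho=(\lambda^+)^{V[g]}$. In $W$ we have $|\rho|\le\lambda^{<\kappa}$. Moreover, $\lambda$-strong compactness implies $\lambda^{<\kappa}$-strong compactness, since if $s$ covers $j[\lambda]$, then the power set of $s$ in the target model covers $j[P_\kappa\lambda]$. So the Covering Lemma applies to $\rho$. $\square$

By the Name Lemma, $A=H_g$ for an approximated $H$. By the Key Lemma, $H\in V$. So $A\in V[g]$, a contradiction. $\blacksquare$

The closure hypothesis is optimal for every small forcing. Suppose that $\kappa$ is Laver indestructible in $V$, and let $\mathbb Q=\mathrm{Add}(\kappa,1)^V$. This poset is ${<}\delta$-closed in $V[g]$, because $\mathbb P$ adds no sequence of length less than $\delta$. It adds a subset to $\kappa$, and by Easton's lemma it adds no bounded one. Yet $\kappa$ is supercompact in $V[g][G]=V[G][g]$. This completes the proof of the Main Theorem.

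Nor can the restriction on bounded subsets be dropped, as a Laver preparation beginning above $\delta$ shows.

Prikry forcing at a measurable $\mu$ adds no bounded subset to $\mu$, but it has $\delta=\omega$. So in the next corollary the earlier theorems would require ${\le}\mu$-closure.

**Corollary.** *After Prikry forcing at a measurable cardinal below $\kappa$, any countably closed forcing that adds a new set, but no bounded subset of $\kappa$, destroys the strong compactness of $\kappa$.*

In [H98], term forcing is used to resurrect an indestructible cardinal after it has been destroyed, and the resulting model has the form $V[K][g]$. Every distributive resurrection must end this way.

**Corollary.** *Suppose that $\mathbb Q$ adds a new set, but no bounded subset of $\kappa$. If $\mathbb Q$ is ${<}\kappa$-distributive, then every ${<}\kappa$-distributive forcing extension of $W$ in which $\kappa$ is strongly compact has the form $V[K][g]$, with $V[K]$ as in Theorem II. If $\mathbb Q$ is ${\le}\delta$-strategically closed, then no further ${\le}\delta$-strategically closed forcing makes $\kappa$ strongly compact without adding bounded subsets to $\kappa$.*

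**Proof:** Apply Theorems II and III to the two-step iteration over $V[g]$. $\blacksquare$

I turn now to cardinals that need not be inaccessible, using the definitions of [LH].

A *$(\kappa,\lambda)$-tree* is a sequence $\mathcal T=\langle T_x\mid x\in P_\kappa\lambda\rangle$ of nonempty sets $T_x\subseteq P(x)$ such that $t\cap x\in T_x$ whenever $x\subseteq y$ and $t\in T_y$. It is *thin* if every $T_x$ has size less than $\kappa$. A *branch* is a set $b\subseteq\lambda$ with $b\cap x\in T_x$ for all $x$. The *super tree property* $\mathrm{ITP}_\kappa$ asserts that for every $\lambda$, every thin $(\kappa,\lambda)$-tree and every choice of $d(x)\in T_x$, there is a branch $b$ with $b\cap x=d(x)$ for stationarily many $x$. For inaccessible $\kappa$, this is supercompactness.

A *concrete system* assigns nonempty sets $S_x\subseteq P(x)$ to the members $x$ of a cofinal subset of $P_\kappa\lambda$, so that for any indices $x\subseteq y$, some $t\in S_y$ has $t\cap x\in S_x$. It is *narrow* if $(\sup_x|S_x|)^+<\kappa$. The *narrow system property* $\mathrm{cNSP}_\kappa$ asserts that for every $\lambda$ and every narrow concrete system there is a set $b$ with $b\cap x\in S_x$ for cofinally many $x$. Such a $b$ is a branch of the *generated tree*, obtained by closing the system under restriction.

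**Superdestruction Theorem IV.** *Suppose that $\mathbb Q$ is ${\le}\delta$-strategically closed and ${<}\kappa$-distributive, and adds a subset to $\lambda$. Then in $W$ there is a narrow concrete system on $P_\kappa\lambda$ whose generated tree has no branch. In particular, $\mathrm{cNSP}_\kappa$ fails.*

**Proof:** Let $A\subseteq\lambda$ be in $W\setminus V[g]$. We use $\mathbb P\times\lambda$ in place of $\lambda$. In $W$, choose for each $a\in I$ a $\mathbb P$-name $\dot x_a\in V$ for $A\cap a$. For $p\in g$, let
$$y^a_p=\{(r,\xi)\in\mathbb P\times a\mid r\le p\text{ and }r\Vdash\xi\in\dot x_a\}.$$
Then $y^a_p\in V$ and $(y^a_p)_g=A\cap a$. Put $S_{\mathbb P\times a}=\{y^a_p\mid p\in g\}$.

If $a\subseteq b$ are in $I$, then some $p\in g$ forces $\dot x_a=\dot x_b\cap a$, and so $y^b_p\restriction a=y^a_p$. We therefore have a concrete system, which is narrow because $\beta^+<\kappa$. A branch $H$ of the generated tree would be approximated and would satisfy $H_g=A$. By the Key Lemma $H\in V$, and so $A\in V[g]$, a contradiction. $\blacksquare$

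When $\kappa$ is inaccessible, the generated tree is thin. At $\omega_2$ it need not be, and in fact no thin tree can take its place. From now on $\kappa=\omega_2$ and $\mathbb P=2^{<\omega}$ is Cohen forcing, which is the only small forcing in this case. The following lemma is a known form of Silver's argument (see [U] and [LHS]), and I include its short proof.

**Branch Lemma.** *Suppose that $2^\omega\ge\omega_2$ in a model $U$, that $\mathbb R$ is countably closed in $U$, and that $g\times L$ is $U$-generic for $\mathbb P\times\mathbb R$. If $\mathcal T$ is a thin $(\omega_2,\lambda)$-tree in $U[g]$, then every branch of $\mathcal T$ in $U[g][L]$ lies in $U[g]$.*

**Proof:** Otherwise, some $(p^*,r^*)\in g\times L$ forces that $\dot b$ is a branch not in $U[\dot g]$. Work in $U$. Say that conditions $r^0,r^1$ are *separated on $a$* if for densely many $p\le p^*$ there is $\xi\in a$ such that $(p,r^0)$ and $(p,r^1)$ decide "$\xi\in\dot b$" in opposite ways.

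Every $r\le r^*$ has two extensions separated on a countable set. To see this, enumerate the conditions below $p^*$ as $p_n$, and start with $r^0_0=r^1_0=r$. Since $\dot b$ is forced to be new, there are $p\le p_n$, an ordinal $\xi$, and $s,s'\le r^0_n$ such that $(p,s)$ and $(p,s')$ decide "$\xi\in\dot b$" in opposite ways. Extend $(p,r^1_n)$ to a condition $(p',r^1_{n+1})$ deciding this statement, and let $r^0_{n+1}$ be whichever of $s,s'$ gives the opposite answer. Finally, take lower bounds of the two sequences.

Iterating, we obtain a descending tree of conditions $r_s\le r^*$ for $s\in2^{<\omega}$, and one countable set $a$ on which every pair $r_{s^\frown0},r_{s^\frown1}$ is separated. For $x\in2^\omega\cap U$, let $r_x$ be a lower bound of the $r_{x\restriction n}$. In $U[g]$, extend $r_x$ to decide $\dot b\cap a$, say as $t_x\in T_a$. By separation the $t_x$ are distinct. So $|T_a|\ge\omega_2$, contradicting thinness. $\blacksquare$

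I need three published results. König and Yoshinobu [KY] proved that PFA is preserved by ${<}\omega_2$-closed forcing. Viale and Weiss [VW] proved that PFA implies the guessing model property, which implies $\mathrm{ITP}_{\omega_2}$. Honzik, Lambie-Hanson and Stejskalová [HLS] proved that adding a Cohen real preserves the guessing model property. Recall also that PFA implies $2^\omega=\omega_2$.

**Indestructibility Theorem.** *Assume PFA. After adding a Cohen real, $\mathrm{ITP}_{\omega_2}$ holds and is indestructible by ${<}\omega_2$-closed forcing.*

**Proof:** Let $\dot{\mathbb Q}$ be forced to be ${<}\omega_2$-closed. Let $\mathbb T$ be the term forcing: it consists of a full set of names for conditions in $\dot{\mathbb Q}$, with $\sigma\le\tau$ when $\mathbb P$ forces this. Then $\mathbb T$ is ${<}\omega_2$-closed, and $\mathbb P\times\mathbb T$ projects onto $\mathbb P*\dot{\mathbb Q}$ (see the Term Forcing Lemma of [H98]). So we may assume that $g\times K$ is $V$-generic for $\mathbb P\times\mathbb T$, and that $G$ is generated by $\{\tau_g\mid\tau\in K\}$. Thus
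$$V[g]\subseteq W\subseteq V[K][g].$$
By Easton's lemma these models have the same sequences of ordinals of length less than $\omega_2$. By the results just quoted, $\mathrm{ITP}_{\omega_2}$ holds in $V[K][g]$.

It suffices to show that if $\mathcal T\in W$ is a thin $(\omega_2,\lambda)$-tree, then every branch $b\in V[K][g]$ lies in $W$. Indeed, $V[K][g]$ then supplies a branch in $W$ for any given choice function, and stationarity passes down to $W$.

For $p\in\mathbb P$, let $\mathbb T_p$ be the set of terms ordered by "$p$ forces $\sigma\le\tau$". Let $\mathbb T^p$ be the same set ordered by "every condition incompatible with $p$ forces $\sigma\le\tau$". Both are ${<}\omega_2$-closed. Names can be mixed, so after identifying equivalent conditions we have $\mathbb T\cong\mathbb T_p\times\mathbb T^p$. Write $K_p\times K^p$ for the corresponding factorization of $K$.

**Claim.** *$b\in V[K_p][g]$ for every $p\in g$.*

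**Proof:** Since $p\in g$, the filter $G$ is computed from $K_p$ and $g$. So $\mathcal T\in V[K_p][g]$. In $V[K_p]$ the poset $\mathbb T^p$ is still countably closed, and $2^\omega=\omega_2$. Apply the Branch Lemma with $U=V[K_p]$. $\square$

It remains to show that a set lying in all these models lies in $W$. Let $\dot b$ be a $\mathbb P\times\mathbb T$-name for $b$, and let $c_n$ be the element of $g$ of length $n$. By the claim, for each $n$ there are a $\mathbb P\times\mathbb T_{c_n}$-name $\dot b_n$ and a condition $(p_n,\tau_n)\in g\times K$ forcing $\dot b=\dot b_n$.

Cohen forcing is ccc, so the $\tau_n$ all belong to a countable subset of $K$ lying in $V[K]$. By closure and genericity, this subset has a lower bound $\tau\in K$.

**Claim.** *$\xi\in b$ if and only if there are $p\in g$ and $\sigma\le\tau$ such that $\sigma_g\in G$ and $(p,\sigma)\Vdash\xi\in\dot b$.*

**Proof:** For the forward direction, take a suitable condition in $g\times K$.

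Conversely, suppose that $p$ and $\sigma$ are as stated, but $\xi\notin b$. Choose $(p',\sigma')\in g\times K$ forcing $\xi\notin\dot b$, with $\sigma'\le\tau$ and $\sigma'_g\le\sigma_g$. Choose $n$ so large that $c_n$ extends $p$ and $p'$ and forces $\sigma'\le\sigma$. Let $\sigma^*$ be the term equal to $\sigma'$ below $c_n$ and to $\sigma$ elsewhere. Then $\sigma^*\le\sigma\le\tau$ in $\mathbb T$, while $\sigma^*$ and $\sigma'$ are equivalent in $\mathbb T_{c_n}$.

Take $r\in g$ below $c_n$ and $p_n$. Both $(r,\sigma')$ and $(r,\sigma^*)$ force $\dot b=\dot b_n$. The first forces $\xi\notin\dot b_n$, and hence so does the second, because $\dot b_n$ depends only on the factor $\mathbb P\times\mathbb T_{c_n}$. But $(r,\sigma^*)$ extends $(p,\sigma)$, which forces $\xi\in\dot b$. This is a contradiction. $\square$

This claim defines $b$ from $g$, $G$ and parameters in $V$. So $b\in W$. $\blacksquare$

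Lambie-Hanson [LH, Remark 2.3] asked whether the strong tree property, which says that every thin $(\kappa,\lambda)$-tree has a branch, implies $\mathrm{cNSP}_\kappa$. Adkisson [A, Question 1.2] asked whether it at least gives branches through the trees generated by narrow concrete systems. Both answers are negative.

**Corollary.** *If a supercompact cardinal is consistent, then it is consistent that $\mathrm{ITP}_{\omega_2}$ holds while some narrow concrete system on $P_{\omega_2}\omega_2$ generates a tree with no branch.*

**Proof:** Over a model of PFA, add a Cohen real and then a Cohen subset of $\omega_2$. Apply the Indestructibility Theorem and Theorem IV. $\blacksquare$

Two questions remain that I have not settled. A negative answer to the first would remove the hypothesis on cofinalities from Theorem II.

**Question.** *Can $\kappa$ be strongly compact after a set forcing that adds a sequence of ordinals of length less than $\kappa$, but no bounded subset of $\kappa$?*

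The second is the well-known problem behind the questions of Lambie-Hanson and Adkisson. Since $\mathrm{cNSP}_\kappa$ implies the singular cardinals hypothesis above $\kappa$ [LH], one might have hoped to solve it by deriving $\mathrm{cNSP}_\kappa$ from the tree property. The last corollary rules this out.

**Question.** *Does $\mathrm{ITP}_{\omega_2}$ imply the singular cardinals hypothesis?*
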